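\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\scrO}{\mathscr{O}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\GL}{GL}
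\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Lie}{Lie}

\title{Horizontal holonomy of arbitrary subbundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chitour, Grong, Jean and Kokkonen proved Ambrose--Singer and Ozeki theorems for the holonomy along an equiregular subbundle $D$ of the tangent bundle. We prove both theorems for every subbundle. The method is an explicit change of the connection in the directions transverse to $D$, which turns horizontal holonomy into ordinary holonomy. For $D$ of rank at least two, we show that such a change exists for all connections if and only if $D$ is completely controllable. It can be made local if and only if $D$ is bracket-generating, and in step $r$ it needs exactly $r-1$ horizontal derivatives. We give applications to totally geodesic foliations and to principal bundle structures.
\end{abstract}

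\maketitle
\tableofcontents

\section{Introduction}
Let $\calF$ be a foliation of a manifold $M$ and let $D$ be a subbundle complementary to its leaves. Is there a Riemannian metric for which the leaves are totally geodesic and orthogonal to $D$? If the leaves are the fibers of a bundle, is $D$ a principal connection for some group action? Chitour, Grong, Jean and Kokkonen \cite{CGJK} related both questions to the horizontal holonomy group $\Hol^{\omega,D}$ of a connection $\omega$, which records parallel transport around the loops tangent to $D$. To use their criteria, one must be able to compute this group.

Horizontal holonomy was studied on contact manifolds in \cite{FGR}, and more recently in \cite{Gal,GLL}. It is known to be a Lie group in great generality \cite{Lan,HMCK}. The main results of \cite{CGJK} concern an equiregular, bracket-generating $D$. They give a connection $\widetilde\omega$ that agrees with $\omega$ along $D$ and satisfies
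\begin{equation}\label{eq:intro}
\Hol^{\omega,D}=\Hol^{\widetilde\omega},
\end{equation}
and from it analogues of the theorems of Ambrose--Singer \cite{AS} and Ozeki \cite{Oze}. The identity \eqref{eq:intro} also motivates the normalization of sub-Riemannian connections with constant symbol in \cite{GS}. These constructions use a flag of subbundles obtained from the brackets of $D$. They do not apply at singular points, such as those of the Martinet distribution, and for a general subbundle \cite[Section~2.6]{CGJK} gives only inclusions between groups.

We remove all hypotheses on $D$. On each orbit of $D$ we define a contraction $\iota_\chi$ from two-forms to one-forms, built from brackets and flows of sections of $D$. If $\Omega$ is the curvature of $\omega$, then $\widetilde\omega=\omega+\iota_\chi\Omega$ satisfies \eqref{eq:intro} on that orbit. This gives Ambrose--Singer and Ozeki theorems for every subbundle (Theorems~\ref{th:AS} and~\ref{th:O}). When $D$ is bracket-generating, $\iota_\chi$ can be taken to be a differential operator, whatever the singularities of $D$. In general it involves integrals along horizontal curves, and Example~\ref{ex:nonlocal} shows that no local curvature can replace them.

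We then determine the exact scope of \eqref{eq:intro}. For $\rank D\geq2$, Theorem~\ref{th:sharp} states the following.
\begin{enumerate}[\rm (a)]
\item A connection $\widetilde\omega$ exists for every $\omega$ on every principal bundle if and only if $D$ is completely controllable.
\item It can be chosen to depend locally on $\omega$ if and only if $D$ is bracket-generating.
\item It can be chosen to depend on at most $k$ horizontal derivatives of $\omega$ if and only if $D$ has step at most $k+1$ at every point.
\end{enumerate}
In (b) and (c), the map $\omega\mapsto\widetilde\omega$ is not assumed to be continuous or gauge invariant. The bare existence of $\widetilde\omega$ in (a) can also be deduced from Langerock's reduction theorem \cite{Lan}; what we add there is the formula and the converse. Two finer questions that we leave open are recorded in Remark~\ref{re:open}.

The paper is organized in the following way. Sections~\ref{sec:orbits} and~\ref{sec:selectors} recall the orbit theorem and construct $\iota_\chi$. Section~\ref{sec:computing} contains the holonomy theorems, Section~\ref{sec:affine} their translation to vector bundles, and Section~\ref{sec:comparison} a comparison with earlier work. Statements (a)--(c) are proved in Section~\ref{sec:sharp}. In Section~\ref{sec:foliated} we return to the two questions above. In particular, we show that the criterion of \cite{CGJK} for principal bundles needs no simple connectivity of the fiber, and that compactness of the fiber can be replaced by a necessary condition. Section~\ref{sec:examples} is devoted to examples.

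\subsection{Notation and conventions}
Manifolds are smooth, Hausdorff and second countable. Lie groups may be disconnected. Throughout, $M$ is connected of dimension $n$, $D$ is a subbundle of $TM$, and $\Ann(D)\subseteq T^*M$ is its annihilator. We write $\pr_D$ for a fixed projection of $TM$ onto $D$, and $e^{tX}$ for the flow of a vector field $X$. The values at $x$ of the Lie algebra generated by $\Gamma(D)$ form the space $\Lie_xD$. A curve is \emph{$D$-horizontal} if it is absolutely continuous and almost everywhere tangent to $D$. We call $D$ \emph{completely controllable} if such curves join all pairs of points, and \emph{bracket-generating} if $\Lie_xD=T_xM$ for all $x$.

Let $\pi\colon P\to M$ be a principal $G$-bundle with connection form $\omega$ and horizontal lift $h$. A function $f\colon P\to\mathfrak g$ defines a vertical vector field $\sigma(f)$ with $\omega(\sigma(f))=f$. An $\Ad P$-valued form $\eta$ corresponds to a horizontal equivariant form $\eta^\wedge$ on $P$. The induced connection $\nabla^\omega$ on $\Ad P$ is given by $(\nabla^\omega_Xs)^\wedge=hX\,s^\wedge$, and the curvature $\Omega$ by $\Omega^\wedge=d\omega+\frac12[\omega,\omega]$. Thus
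\begin{equation}\label{eq:structure}
\Omega^\wedge(hX,W)=hX\,\omega(W)-\omega([hX,W]),\qquad X\in\Gamma(TM),\ W\in\Gamma(TP).
\end{equation}

\section{Horizontal holonomy}
\subsection{Orbits and adapted connections}\label{sec:orbits}
Let $\calE$ be a subbundle of the tangent bundle of a manifold. Let $\mathscr A\subseteq\Gamma(\calE)$ be a family of complete vector fields that spans $\calE$ at every point, and let $\mathscr G$ be the group generated by their flows. The orbit theorem \cite{Sus,Ste} says that the orbits of $\mathscr G$ are connected, weakly embedded submanifolds, whose tangent spaces are spanned by the vector fields $g^*X$ with $g\in\mathscr G$ and $X\in\mathscr A$. We will use the following standard complement.

\begin{lemma}\label{le:orbit}
If a subbundle $\calE'$ is tangent to all orbits of $\mathscr G$, then every $\calE'$-horizontal curve is an absolutely continuous curve in a single orbit.
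\end{lemma}
\begin{proof}
Near a time $t_0$, the curve solves $\dot c=\sum u_i(t)E_i|_c$, where the $E_i$ form a local frame of $\calE'$ and the $u_i$ are integrable. The $E_i$ restrict to smooth vector fields on the orbit of $c(t_0)$, so this equation can be solved within that orbit. By uniqueness, $c$ agrees with that solution near $t_0$. Since the time interval is connected, the lemma follows.
\end{proof}

Taking $\calE'=\calE$, we see that two points lie in the same orbit exactly when an $\calE$-horizontal curve joins them. We may therefore speak of the \emph{orbits of $\calE$}.

From now on, $\calE\subseteq TP$ denotes the $\omega$-horizontal lift of $D$, and $\scrO_p$ is its orbit through $p\in P$. The \emph{horizontal holonomy group} is
\[\Hol^{\omega,D}(p)=\{a\in G\,:\,p\cdot a\in\scrO_p\}.\]
For $D=TM$ this is the usual group $\Hol^\omega(p)$. As in \cite{CGJK}, we write $[\omega]_D$ for the set of connections that define the same lift $\calE$.

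\begin{definition}
A connection $\widetilde\omega$ is \emph{adapted to $\omega$} if $\widetilde\omega\in[\omega]_D$ and $\Hol^{\widetilde\omega}(p)=\Hol^{\omega,D}(p)$ for every $p\in P$.
\end{definition}

\subsection{Words and selectors}\label{sec:selectors}
A selector in \cite{CGJK} is a tensor that expresses each level of the flag of $D$ through brackets of the previous level. We keep the idea of selecting such expressions, but use complete expressions in sections of $D$. No flag is then needed, and flows can be allowed along with brackets.

\begin{definition}
\emph{Words} are the formal expressions generated by the following rules. Every $X\in\Gamma(D)$ is a word. If $w$ is a word and $X\in\Gamma(D)$, then $\ad_Xw$ is a word, and so is $\fl_Xw$ when $X$ is complete. The \emph{value} $Z_w\in\Gamma(TM)$ of a word is given by
\[Z_X=X,\qquad Z_{\ad_Xw}=[X,Z_w],\qquad Z_{\fl_Xw}=(e^X)^*Z_w.\]
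A word $\ad_{X_1}\cdots\ad_{X_{l-1}}X_l$ is a \emph{bracket word} of \emph{length} $l$.
\end{definition}

Replacing every letter $X$ by $hX$, which is complete when $X$ is, we obtain a vector field $\widehat Z_w$ on $P$. It is $G$-invariant, projects to $Z_w$, and depends only on $[\omega]_D$. If $F$ is the orbit of $D$ through $x$, the orbit theorem gives
\begin{equation}\label{eq:tangent}
T_xF=\spn\{Z_w|_x\,:\,w\text{ a word}\},\qquad T_p\scrO_p=\spn\{\widehat Z_w|_p\,:\,w\text{ a word}\}.
\end{equation}
The bracket words alone span $\Lie_xD$ and $\Lie_p\calE$. Let $D^k_x\subseteq T_xM$ be the span of the values of bracket words of length at most $k$. The \emph{step} at $x$ is the least $k$ with $D^k_x=T_xM$.

We next evaluate two-forms on words. For complete $X\in\Gamma(D)$ and $s\in\Gamma(\Ad P)$, define $\calP^X_ts$ by $(\calP_t^Xs)^\wedge=s^\wedge\circ e^{t\,hX}$. Its value at $x$ is the parallel transport of $s|_{e^{tX}(x)}$ back to $x$ along the flow line. For an $\Ad P$-valued two-form $\eta$, define $\eta\langle w\rangle\in\Gamma(\Ad P)$ by $\eta\langle X\rangle=0$ and
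\begin{align}
\eta\langle\ad_Xw\rangle&=\nabla_X^\omega\big(\eta\langle w\rangle\big)+\eta(X,Z_w),\label{eq:ad}\\
\eta\langle\fl_Xw\rangle&=\calP_1^X\big(\eta\langle w\rangle\big)+\int_0^1\calP_t^X\Big(\eta\big(X,(e^{(1-t)X})^*Z_w\big)\Big)\,dt.\label{eq:fl}
\end{align}
These rules involve $\omega$ only through $[\omega]_D$.

\begin{lemma}\label{le:word}
For every word $w$, we have $\omega(\widehat Z_w)=-\Omega\langle w\rangle^\wedge$.
\end{lemma}
\begin{proof}
For a single letter both sides vanish. Assume the identity for $w$. For $\ad_Xw$, it follows from \eqref{eq:structure} with $W=\widehat Z_w$. For $\fl_Xw$, put
\[W_s=(e^{s\,hX})^*\widehat Z_w,\qquad u(t)=\omega(W_{1-t})\circ e^{t\,hX}.\]
Since $\partial_sW_s=[hX,W_s]$, equation \eqref{eq:structure} gives $u'(t)=\Omega^\wedge(hX,W_{1-t})\circ e^{t\,hX}$. The field $W_s$ projects to $(e^{sX})^*Z_w$. Hence
\[\omega(\widehat Z_{\fl_Xw})=u(0)=u(1)-\int_0^1u'(t)\,dt=-\Omega\langle\fl_Xw\rangle^\wedge.\qedhere\]
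\end{proof}

\begin{definition}
A \emph{selector} of $D$ is a formal sum $\chi=\sum_i\theta_i\otimes w_i$, where the $w_i$ are words and the $\theta_i\in\Gamma(\Ann(D))$ have locally finite supports, such that
\begin{equation}\label{eq:selector}
\pr_\chi Y:=Y-\sum_i\theta_i(Y)Z_{w_i}\in\Gamma(D)\qquad\text{for all }Y\in\Gamma(TM).
\end{equation}
It is \emph{local} if all the $w_i$ are bracket words. The \emph{contraction} of an $\Ad P$-valued two-form $\eta$ is the one-form $\iota_\chi\eta=\sum_i\theta_i\otimes\eta\langle w_i\rangle$.
\end{definition}

A selector is attached to $D$ alone, and serves for all bundles and connections. If it is local, then $\iota_\chi$ is a differential operator by \eqref{eq:ad}.

\begin{lemma}\label{le:exists}
A completely controllable subbundle has a selector. A bracket-generating subbundle has a local selector, whose words can be taken of length at most $r$ if $D^r=TM$.
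\end{lemma}
\begin{proof}
By \eqref{eq:tangent}, there is a locally finite open cover of $M$ such that, on each member $U$, the values of some words $w_{U,1},\dots,w_{U,q}$ form a frame of $TM/D$. Under the stronger hypotheses, these words can be chosen of the stated type. Let $\theta_{U,j}$ be the dual frame of $\Ann(D)|_U$, and let $(\rho_U)$ be a subordinate partition of unity. Then $\sum_{U,j}\rho_U\theta_{U,j}\otimes w_{U,j}$ satisfies \eqref{eq:selector}.
\end{proof}

\subsection{The holonomy theorems}\label{sec:computing}
A selector produces an adapted connection in a single step.

\begin{proposition}\label{pr:adapted}
Let $\chi$ be a selector of $D$, and set $\omega_\chi=\omega+(\iota_\chi\Omega)^\wedge$. This connection has curvature
\begin{equation}\label{eq:Omegachi}
\Omega_\chi=\Omega+d^{\nabla^\omega}\iota_\chi\Omega+\tfrac12[\iota_\chi\Omega,\iota_\chi\Omega],
\end{equation}
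and the following properties.
\begin{enumerate}[\rm (a)]
\item It is adapted to $\omega$, and its holonomy bundle through $p$ is $\scrO_p$.
\item It is the only connection in $[\omega]_D$ whose curvature is annihilated by $\iota_\chi$.
\end{enumerate}
\end{proposition}
\begin{proof}
Equation \eqref{eq:Omegachi} is the usual formula for the change of curvature. The $\omega_\chi$-horizontal lift of $Y\in\Gamma(TM)$ is
\begin{equation}\label{eq:lift}
h^\chi Y=h\pr_\chi Y+\sum_i\theta_i(Y)\widehat Z_{w_i}.
\end{equation}
Indeed, the right-hand side projects to $Y$, and by Lemma~\ref{le:word} the form $\omega$ takes the value $-(\iota_\chi\Omega)(Y)^\wedge$ on it.

(a) Since the $\theta_i$ vanish on $D$, we have $\calE\subseteq\ker\omega_\chi$. By \eqref{eq:tangent} and \eqref{eq:lift}, $\ker\omega_\chi$ is tangent to the orbits of $\calE$. Lemma~\ref{le:orbit} shows that the two subbundles have the same orbits.

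(b) The right-hand side of \eqref{eq:lift} depends only on $[\omega]_D$. So if $\omega'\in[\omega]_D$ has curvature $\Omega'$, then $\omega_\chi=\omega'_\chi=\omega'+(\iota_\chi\Omega')^\wedge$. Thus $\omega'=\omega_\chi$ if and only if $\iota_\chi\Omega'=0$.
\end{proof}

Now let $D$ be arbitrary and let $F$ be one of its orbits. Then $D|_F$ is a completely controllable subbundle of $TF$, so it has a selector. By Lemma~\ref{le:orbit}, restricting $P$, $\omega$ and $D$ to $F$ changes neither $\scrO_p$ nor $\Hol^{\omega,D}(p)$ for $p\in P|_F$.

\begin{theorem}[Ambrose--Singer theorem for an arbitrary subbundle]\label{th:AS}
Let $D$ be any subbundle of $TM$ and let $p_0\in P$. Let $F$ be the orbit of $D$ through $x_0=\pi(p_0)$, let $\chi$ be a selector of $D|_F$, and define $\Omega_\chi$ on $F$ by \eqref{eq:Omegachi}. Then the Lie algebra $\mathfrak h$ of $\Hol^{\omega,D}(p_0)$ is
\begin{equation}\label{eq:AS}
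\mathfrak h=\spn\big\{\Omega_\chi^\wedge(h_pv,h_pu)\,:\,p\in\scrO_{p_0},\ v\in D_{\pi(p)},\ u\in T_{\pi(p)}F\big\}.
\end{equation}
The span is the same if $v$ ranges over $T_{\pi(p)}F$. In terms of the original curvature,
\begin{equation}\label{eq:ASfree}
\mathfrak h=\Big\{\sum_jc_j\,\Omega\langle w_j\rangle^\wedge(p_0)\,:\,\sum_jc_jZ_{w_j}|_{x_0}=0\Big\},
\end{equation}
where the sums are finite, the $c_j$ are real and the $w_j$ are words.
\end{theorem}
\begin{proof}
We apply Proposition~\ref{pr:adapted} on $F$, together with the classical reduction theorem \cite[Theorem~II.7.1]{KN}. They show that $\scrO_{p_0}$ is a principal subbundle of $P|_F$ with group $\Hol^{\omega,D}(p_0)$, and that $\omega_\chi$ restricts to a connection on it. In particular, the vertical vectors in $T_{p_0}\scrO_{p_0}$ form the space $\sigma(\mathfrak h)|_{p_0}$. Then \eqref{eq:ASfree} follows from \eqref{eq:tangent} and Lemma~\ref{le:word}.

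The reduction also shows that all values of $\Omega_\chi^\wedge$ on $\scrO_{p_0}$ lie in $\mathfrak h$. Let $\mathfrak h'\subseteq\mathfrak h$ be the span in \eqref{eq:AS}. For $X\in\Gamma(D)$, the flow of $hX$ preserves $\scrO_{p_0}$. By induction from \eqref{eq:ad} and \eqref{eq:fl}, each function $\Omega_\chi\langle w\rangle^\wedge$ therefore maps $\scrO_{p_0}$ into $\mathfrak h'$. Lemma~\ref{le:word}, applied to $\omega_\chi$, and \eqref{eq:tangent} now give $\mathfrak h=\omega_\chi(T_{p_0}\scrO_{p_0})\subseteq\mathfrak h'$.
\end{proof}

\begin{theorem}[Ozeki theorem for an arbitrary subbundle]\label{th:O}
In the setting of Theorem~\ref{th:AS}, define for $p\in\scrO_{p_0}$
\[\mathfrak a(p)=\spn\big\{hX_1\cdots hX_k\,\Omega_\chi(X_0,Y)^\wedge\big|_p\,:\,k\geq0,\ X_j\in\Gamma(D|_F),\ Y\in\Gamma(TF)\big\}.\]
\begin{enumerate}[\rm (a)]
\item The spaces $\mathfrak a(p)$, $p\in\scrO_{p_0}$, lie in $\mathfrak h$ and span it.
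\item If $\dim\mathfrak a(p)$ is constant on $\scrO_{p_0}$, then $\mathfrak a(p_0)=\mathfrak h$.
\item If $\calE$ is analytic, for instance if $D$ and $\omega$ are, then $\mathfrak a(p_0)=\mathfrak h$. The selector need not be analytic.
\item If $\chi$ is local, then $\mathfrak a(p)$ is a Lie subalgebra, and it equals
\[\mathfrak i(p):=\{A\in\mathfrak g\,:\,\sigma(A)|_p\in\Lie_p\calE\}.\]
\end{enumerate}
\end{theorem}
\begin{proof}
(a) The functions $\Omega_\chi(X_0,Y)^\wedge$ map $\scrO_{p_0}$ into $\mathfrak h$, and the fields $hX_j$ are tangent to $\scrO_{p_0}$. The terms with $k=0$ already span $\mathfrak h$ by \eqref{eq:AS}.

(b) Near any point of $\scrO_{p_0}$, choose functions $f_1,\dots,f_m$ from the definition of $\mathfrak a$ whose values form a basis of $\mathfrak a$. For $X\in\Gamma(D|_F)$, each $hXf_i$ is a smooth linear combination of the $f_j$. Hence $f_1\wedge\dots\wedge f_m$ changes only by a scalar factor along the flow of $hX$. So $\mathfrak a$ is constant on $\scrO_{p_0}$, and (a) applies.

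(c) For a bracket word $w$, Lemma~\ref{le:word} and \eqref{eq:ad} give $\omega_\chi(\widehat Z_w|_p)\in\mathfrak a(p)$. Thus, for every selector,
\[\mathfrak i(p)\subseteq\mathfrak a(p)\subseteq\mathfrak h.\]
If $\calE$ is analytic, then $T_p\scrO_p=\Lie_p\calE$ by Nagano's theorem \cite{Nag,Sus}, so $\mathfrak i(p_0)=\mathfrak h$.

(d) Let $\mathscr L$ consist of the vector fields on $P|_F$ that are locally combinations, with smooth coefficients, of fields $\widehat Z_w$ with $w$ a bracket word. By the Jacobi identity, $\mathscr L$ is a Lie algebra. Its values at $p$ form $\Lie_p\calE$, and by \eqref{eq:lift} it contains every $h^\chi Y$. For equivariant functions $f$ and $g$, we have
\begin{gather*}
\sigma(\Omega_\chi(X,Y)^\wedge)=h^\chi[X,Y]-[h^\chi X,h^\chi Y],\\
\sigma(hXf)=[hX,\sigma(f)],\qquad\sigma([f,g])=-[\sigma(f),\sigma(g)].
\end{gather*}
The first two identities give $\mathfrak a(p)\subseteq\mathfrak i(p)$, so these spaces are equal. The third then gives $[\mathfrak a(p),\mathfrak a(p)]\subseteq\mathfrak i(p)$.
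\end{proof}

\subsection{Affine connections}\label{sec:affine}
All of the above applies to a connection $\nabla$ on a vector bundle, through the frame bundle. We write $\Hol^{\nabla,D}(x)$ for the group of parallel transports around $D$-horizontal loops at $x$. A selector gives the adapted connection
\[\nabla^\chi=\nabla+\iota_\chi R^\nabla,\]
whose curvature we denote by $R^\nabla_\chi$. A smooth section $s$ is \emph{$D$-parallel} if $\nabla_vs=0$ for all $v\in D$.

\begin{lemma}\label{le:parallel}
Let $\widetilde\nabla$ be adapted to $\nabla$, and suppose that $D$ has a dense orbit. Then a section is $D$-parallel if and only if it is $\widetilde\nabla$-parallel.
\end{lemma}
\begin{proof}
Let $s$ be $D$-parallel and let $x$ have a dense orbit. The vector $s|_x$ is fixed by $\Hol^{\nabla,D}(x)=\Hol^{\widetilde\nabla}(x)$, so it extends to a $\widetilde\nabla$-parallel section. This section agrees with $s$ on the orbit of $x$, and hence everywhere. The converse holds because $\widetilde\nabla\in[\nabla]_D$.
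\end{proof}

\subsection{Comparison with previous results}\label{sec:comparison}
Let $D$ be equiregular and bracket-generating, and let $\widetilde h$ be the horizontal lift of the connection in \cite[Section~2.3]{CGJK}. For $Z\in\Gamma(D^{k+1})$, it satisfies $\widetilde hZ=\sum_j[\widetilde hX_j,\widetilde hY_j]+\widetilde hZ'$, where $X_j,Y_j,Z'\in\Gamma(D^k)$ do not depend on $\omega$. By induction, $\widetilde hZ$ is a combination of lifted bracket words with coefficients independent of $\omega$. Applying this to local frames of a complement of $D$ and using a partition of unity, we get $\widetilde h=h^\chi$ for a local selector $\chi$. So the connections of \cite{CGJK} are among those of Proposition~\ref{pr:adapted}.

Formula \eqref{eq:ASfree} is close in spirit to the holonomy theorem for Lie algebroids \cite{Fer}, where the kernel of the anchor contributes to the holonomy algebra.

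\section{Necessity of the hypotheses}\label{sec:sharp}
\subsection{Extension operators}
An \emph{extension operator} on $P$ is any map $\Psi$ that assigns to each connection $\omega$ on $P$ a connection adapted to $\omega$. A map $\Psi$ from connections to connections is \emph{local} if $\Psi\omega=\Psi\omega'$ over every open subset of $M$ over which $\omega=\omega'$.

In a local trivialization near $x$, represent $\omega$ by a $\mathfrak g$-valued one-form $A$. We say that $\Psi$ has \emph{horizontal order at most $k$} if, for every $x$, the value of $\Psi\omega$ over $x$ is determined by
\begin{equation}\label{eq:jet}
X_1\cdots X_j\big(A(X_0)\big)\big|_x,\qquad0\leq j\leq k,\quad X_0,\dots,X_j\in\Gamma(D).
\end{equation}
It has \emph{order at most $k$} if this value is determined by the $k$-jet of $A$ at $x$. Either condition implies that $\Psi$ is local.

The order is governed by a second flag. Put $\mathscr B_0=\Gamma(D)$ and $\mathscr B_{j+1}=\mathscr B_j\cup\{[X,Y]:X,Y\in\mathscr B_j\}$. Let $D^{(j)}_x$ be the span of the values of $\mathscr B_j$ at $x$.

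\begin{theorem}\label{th:sharp}
Let $\rank D\geq2$ and $k\geq0$.
\begin{enumerate}[\rm (a)]
\item Every principal bundle over $M$ has an extension operator if and only if $D$ is completely controllable. If $\pi_1(M)$ is finitely generated, it suffices to test bundles with connected structure group.
\item Every principal bundle has a local extension operator if and only if $D$ is bracket-generating.
\item Every principal bundle has an extension operator of horizontal order at most $k$ if and only if $D^{k+1}=TM$.
\item If $D^{(k)}=TM$, then every principal bundle has an extension operator of order at most $k$. Conversely, the existence of such operators implies $D^{(k)}_x=T_xM$ at every point $x$ near which the $D^{(j)}$, $j<k$, have constant rank.
\end{enumerate}
In {\rm(b)--(d)}, it suffices to test the trivial vector bundle of rank $n+1$.
\end{theorem}

The rank condition is needed in (a). If $D=\spn\{\partial_1\}$ on $\R^n$, then every principal bundle with connection has a section that is parallel along $D$, and the flat connection defined by this section is adapted.

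Sufficiency in (a) and (b) is Lemma~\ref{le:exists} and Proposition~\ref{pr:adapted}. The rest of the proof takes up the next three subsections, and relies on the following lemma.

\begin{lemma}\label{le:dense}
Let $\rank D\geq2$. If the trivial vector bundle of some rank $m\geq1$ has an extension operator, then every orbit of $D$ is dense.
\end{lemma}
\begin{proof}
Suppose that $F$ is an orbit and $y\notin\overline F$. Choose $X,Y\in\Gamma(D)$ and coordinates $(y_1,\dots,y_n)$ centered at $y$ such that $X=\partial_1$ and $Yy_2=1$ near $y$. The words $w_j=\ad_X^jY$, $0\leq j\leq n$, satisfy a nontrivial relation $\sum c_jZ_{w_j}|_y=0$. Choose $\phi\in C^\infty(\R)$ with $\sum c_j\phi^{(j)}(0)\neq0$. Let $\beta$ be a one-form, supported in $M\setminus\overline F$, that equals $\phi(y_1)\,dy_2$ near $y$.

The connection $\nabla=d+\beta\id$ has curvature $d\beta\,\id$. Near $y$, induction with \eqref{eq:ad} gives
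\[R^\nabla\langle w_j\rangle=\big(\phi^{(j)}(y_1)-\beta(Z_{w_j})\big)\id.\]
By \eqref{eq:ASfree}, $\Hol^{\nabla,D}(y)$ is nontrivial. On the other hand, $\Hol^{\nabla,D}$ is trivial on $F$. The holonomy groups of a connection on the connected manifold $M$ are all isomorphic, so no connection is adapted to $\nabla$.
\end{proof}

\subsection{Complete controllability}
The remaining difficulty in (a) is to exclude foliations with dense leaves. We show that such a foliation would be a Lie foliation, and then use its developing map, a standard tool in that theory \cite{Mol}.

\begin{proof}[Proof of necessity in Theorem~\ref{th:sharp}(a)]
Assume that all principal bundles with connected structure group have extension operators. By Lemma~\ref{le:dense}, all orbits are dense. Let $\calT_x$ be the tangent space of the orbit through $x$. By \eqref{eq:tangent}, its dimension is maximal on an open set, and every orbit meets this set. So $\calT$ is an integrable subbundle, and its leaves are the orbits by Lemma~\ref{le:orbit}. Suppose that its codimension $q$ is positive.

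We first claim the following.
\begin{itemize}
\item[$(*)$] If a connection on a vector bundle $W$ has trivial horizontal holonomy at one point, then $W$ has a global $D$-parallel frame.
\end{itemize}
The oriented frame bundle of $W\oplus W$ has connected structure group, and an adapted connection on it has trivial holonomy. The components of a parallel frame are $D$-parallel sections that span $W$. Select some of them forming a basis at one point. The set where they form a basis is open and is a union of orbits, so it is $M$. This proves $(*)$.

Give $\Ann(\calT)$ a connection extending the Bott connection, so that $\nabla_X\theta=\calL_X\theta$ for $X\in\Gamma(\calT)$. Its parallel transport around a loop in a leaf is dual to the linearized holonomy of the foliation. In any foliation, the leaves with trivial holonomy form a dense $G_\delta$ set \cite{EMT}. Hence $(*)$ gives a frame $\theta^1,\dots,\theta^q$ of $\Ann(\calT)$ with $\calL_X\theta^a=0$ for all $X\in\Gamma(D)$.

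By induction on words, $\calL_{Z_w}\theta^a=0$ for every $w$. Cartan's formula and \eqref{eq:tangent} then give $d\theta^a(v,\cdot)=0$ for $v\in\calT$. Therefore
\[d\theta^a=-\frac12\sum_{b,c}C^a_{bc}\,\theta^b\wedge\theta^c,\qquad C^a_{bc}=-C^a_{cb}.\]
Applying $\calL_X$ shows that the functions $C^a_{bc}$ are constant on orbits, and so constant. Since $d^2=0$, they are the structure constants of a Lie algebra $\mathfrak k$, and $\theta=(\theta^a)$ is a $\mathfrak k$-valued solution of the Maurer--Cartan equation.

By Ado's theorem, $\mathfrak k$ is the Lie algebra of a Lie subgroup $K$ of some $\GL(N,\R)$. On the universal cover $\widetilde M$, there is a map $\delta\colon\widetilde M\to K$ with $\delta^{-1}d\delta=\theta$. It satisfies $\delta\circ\gamma=\rho(\gamma)\delta$ for every deck transformation $\gamma$, where $\rho\colon\pi_1(M)\to K$ is a homomorphism. The map $\delta$ is a submersion and is constant on lifts of $D$-horizontal curves. Hence $\rho$ is trivial on all $D$-horizontal loops. But $\rho$ itself is nontrivial, since otherwise $\delta$ would descend to a nonconstant map on $M$ that is constant on a dense orbit.

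Let $\Lambda$ be any nontrivial quotient of $\rho(\pi_1(M))$, with the discrete topology, and let $M'\to M$ be the associated connected covering. It is a principal $\Lambda$-bundle with exactly one connection. The holonomy of this connection is $\Lambda$, while its horizontal holonomy is trivial. So $M'$ has no extension operator, which proves the first assertion of (a).

Suppose now that $\pi_1(M)$ is finitely generated. Finitely generated linear groups are residually finite \cite{Mal}, so we can take $\Lambda$ finite. Let $W$ be the flat vector bundle of rank $|\Lambda|\geq2$ whose sections are the functions on $M'$. Its horizontal holonomy is trivial. Let $u\in C^\infty(M')$ be a $D$-parallel section. The coefficients of the polynomial $\prod_{\lambda\in\Lambda}(T-u\circ\lambda)$ descend to functions on $M$ that are constant on orbits, and hence constant. So $u$ takes finitely many values and is constant on the connected manifold $M'$. Thus $W$ has no $D$-parallel frame. This contradicts $(*)$, which used only connected groups.
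\end{proof}

\subsection{Locality}
The first lemma rests on the well-known formal version of Nagano's theorem: every point has a submanifold through it, of dimension $\dim\Lie_xD$, to which $D$ is tangent to infinite order at that point. A function or form is \emph{flat at $x$} if its Taylor series at $x$ is zero.

\begin{lemma}\label{le:formal}
For every $x\in M$, there are a smooth map $z\colon M\to\R^n$ and a $\mathfrak{gl}(n)$-valued one-form $A$ such that $z(x)=0$, $\ker dz|_x=\Lie_xD$, and $(dz+Az)\circ\pr_D$ is flat at $x$.
\end{lemma}
\begin{proof}
Let $\mathfrak L$ be the Lie algebra generated by $\Gamma(D)$, and let $\mathfrak L_0$ consist of its elements that vanish at $x$. Choose $Y_1,\dots,Y_m\in\mathfrak L$ whose values form a basis of $\Lie_xD$. For small $t$, the map $\psi(t)=e^{t_mY_m}\circ\dots\circ e^{t_1Y_1}(x)$ parametrizes a submanifold $S$ with $T_xS=\Lie_xD$. For a function $f$, the derivatives of $f\circ\psi$ at $0$ are the numbers $Y_1^{a_1}\cdots Y_m^{a_m}f(x)$.

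By reordering factors as in the Poincar\'e--Birkhoff--Witt theorem, any product of elements of $\mathfrak L$ is a real linear combination of monomials $Y_1^{a_1}\cdots Y_m^{a_m}$ and of products whose leftmost factor is in $\mathfrak L_0$. The latter contribute nothing at $x$. So $f|_S$ is flat at $x$ if and only if $Qf(x)=0$ for every product $Q$ of elements of $\mathfrak L$, including the empty one. In particular, if $f|_S$ is flat at $x$, then so is $(Xf)|_S$ for all $X\in\Gamma(D)$.

Take coordinates $(t,z)\in\R^m\times\R^{n-m}$ centered at $x$ with $S=\{z=0\}$, and a local frame $(X_a)$ of $D$. By Hadamard's lemma,
\[(X_az)(t,z)=(X_az)(t,0)-A_a(t,z)\,z\]
for some smooth matrices $A_a$. The first term on the right is flat at $x$. Choose $A$ with $A(X_a)=A_a$, extend $z$ and $A$ to $M$ with a cutoff function, and add $m$ zero components.
\end{proof}

The next proof uses the gluing argument behind Peetre's theorem and its nonlinear versions, see \cite[Section~19]{KMS}.

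\begin{lemma}\label{le:local}
Let $\Psi$ be a local map on the connections of $M\times\R^{n+1}$, and let $\calS_y\subseteq T_yM$, $y\in M$, be subspaces. Suppose that $(\Psi\nabla)_vs=0$ whenever $s$ is a $D$-parallel section for $\nabla$ and $v\in\calS$. Then every $x\in M$ has a neighborhood on which $\dim\calS_y\leq\dim\Lie_xD$.
\end{lemma}
\begin{proof}
Take $z$ and $A$ from Lemma~\ref{le:formal}, and put $b=(dz+Az)\circ\pr_D$. For an $\R^n$-valued one-form $c$, write
\[\nabla^c=d+\begin{pmatrix}A&-c\\0&0\end{pmatrix},\qquad\Psi\nabla^c=d+B^c.\]
The section $s_0=(0,1)$ is $D$-parallel for $\nabla^0$, and $s_1=(z,1)$ is $D$-parallel for $\nabla^b$.

We claim that $B^0|_x=B^b|_x$. Choose a smooth function $\kappa$ on $M\setminus\{x\}$ which, in coordinates near $x$, is positively homogeneous of degree zero, equals $0$ on one open cone and equals $1$ on another. Its derivatives grow at most polynomially at $x$, and $b$ is flat there. So $\kappa b$ extends smoothly to $M$. By locality, $B^{\kappa b}$ equals $B^0$ on the first cone and $B^b$ on the second. These three forms are continuous at $x$, which proves the claim.

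By hypothesis, the $\R^{n+1}$-valued one-form
\[\mu=(ds_1+B^bs_1)-(ds_0+B^0s_0)\]
vanishes on $\calS$. Since $s_0|_x=s_1|_x$, the claim gives $\mu|_x=(dz|_x,0)$, whose kernel is $\Lie_xD$. The dimension of the kernel of $\mu$ is upper semicontinuous, and the lemma follows.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{th:sharp}(b)]
Let $\Psi$ be a local extension operator on $M\times\R^{n+1}$. By Lemmas~\ref{le:dense} and~\ref{le:parallel}, we can apply Lemma~\ref{le:local} with $\calS=TM$. This gives $\Lie_xD=T_xM$ for all $x$.
\end{proof}

The same lemma tells us when the orbit-by-orbit construction of Section~\ref{sec:computing} can be carried out by one local formula on all of $M$.

\begin{theorem}
For a subbundle $D$ of any rank, the following are equivalent.
\begin{enumerate}[\rm (i)]
\item On every principal bundle there is a local map $\Psi$ such that $(\Psi\omega)|_F$ is adapted to $\omega|_F$ for every connection $\omega$ and every orbit $F$.
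\item The dimension of $\Lie_xD$ is independent of $x$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i). By Lemma~\ref{le:parallel} on each orbit, Lemma~\ref{le:local} applies with $\calS_y$ the tangent space of the orbit through $y$. Hence $\dim\Lie_yD\leq\dim\calS_y\leq\dim\Lie_xD$ for $y$ near $x$. As $\dim\Lie_yD$ is also lower semicontinuous, it is constant.

Assume (ii). The spaces $\Lie_xD$ form an integrable subbundle $L$ whose leaves are the orbits. Repeat the proof of Lemma~\ref{le:exists} with bracket words that give local frames of $L/D$, extending the dual forms from $L$ to $TM$. The resulting sum $\chi$ restricts to a local selector on each leaf. By Proposition~\ref{pr:adapted}, $\Psi\omega=\omega+(\iota_\chi\Omega)^\wedge$ satisfies (i).
\end{proof}

\subsection{The number of derivatives}
\begin{proof}[Proof of Theorem~\ref{th:sharp}(c) and (d)]
We begin with sufficiency. In a local trivialization, an invariant vector field on $P$ is a pair $(Z,a)$ of a vector field and a $\mathfrak g$-valued function on the base. The sign of $a$ can be chosen so that $hX=(X,A(X))$ and
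\[[(Z,a),(Z',a')]=\big([Z,Z'],\,Za'-Z'a+[a,a']\big).\]
If $w$ is a bracket word of length $l$, then $Z_w$ is a sum of products of $l$ sections of $D$. By induction, $\widehat Z_w$ involves at most $l-1$ horizontal derivatives of the functions $A(X)$. So if $D^{k+1}=TM$, then Lemma~\ref{le:exists} and \eqref{eq:lift} give an operator of horizontal order at most $k$.

Likewise, if we replace each letter $X$ by $hX$ in an iterated bracket from $\mathscr B_j$, the result depends only on the $j$-jet of $A$. By the Jacobi identity, such a bracket is an integer combination of bracket words, and the same combination is valid for the lifts. If $D^{(k)}=TM$, choose the local frames in Lemma~\ref{le:exists} from $\mathscr B_k$ and expand them in this way. Then \eqref{eq:lift} has order at most $k$.

For necessity, let $\Psi$ be an extension operator on $M\times\R^{n+1}$. For $f\in C^\infty(M)$, put $\beta_f=df\circ\pr_D$. The sections $e^fv$, $v\in\R^{n+1}$, are $D$-parallel for $d-\beta_f\id$. Lemmas~\ref{le:dense} and~\ref{le:parallel} therefore give
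\begin{equation}\label{eq:df}
\Psi(d-\beta_f\id)=d-df\,\id,\qquad\text{and in particular}\quad\Psi(d)=d.
\end{equation}

Suppose that $\Psi$ has horizontal order at most $k$ and that $D_x^{k+1}\neq T_xM$. By (b), $D$ is bracket-generating. The construction of privileged coordinates \cite[Section~4]{Bel} gives a function $f$ with $df|_x\neq0$ and $X_1\cdots X_jf(x)=0$ for all $X_i\in\Gamma(D)$ and $1\leq j\leq k+1$. The data \eqref{eq:jet} of $\beta_f$ then vanish at $x$, which contradicts \eqref{eq:df}.

Finally, suppose that $\Psi$ has order at most $k$, that the $D^{(j)}$ with $j<k$ have constant rank near $x$, and that $D^{(k)}_x\neq T_xM$. Let $\mathfrak m$ be the ideal of germs vanishing at $x$. For $0\leq j\leq k$, we construct $f_j$ with $df_j|_x\neq0$ and
\[Yf_j\in\mathfrak m^{j+1}\qquad\text{for all }Y\in\mathscr B_{k-j}.\]
For $f_0$, take any function whose differential at $x$ is nonzero and annihilates $D_x^{(k)}$. Given $f_{j-1}$, choose a local frame $X_1,\dots,X_m\in\mathscr B_{k-j}$ of $D^{(k-j)}$, and coordinates centered at $x$ with $X_a|_x=\partial_a$. Write $X_af_{j-1}\equiv p_a$ modulo $\mathfrak m^{j+1}$, where $p_a$ is a homogeneous polynomial of degree $j$. Modulo $\mathfrak m^j$, we have
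\[0\equiv[X_a,X_b]f_{j-1}\equiv\partial_ap_b-\partial_bp_a,\]
so $\partial_ap_b=\partial_bp_a$. By the Poincar\'e lemma in the first $m$ variables, there is a homogeneous polynomial $g$ of degree $j+1$ with $\partial_ag=p_a$ for $a\leq m$. Take $f_j=f_{j-1}-g$ near $x$. At the last stage, $\beta_{f_k}$ has zero $k$-jet at $x$ while $df_k|_x\neq0$. This again contradicts \eqref{eq:df}.
\end{proof}

\begin{remark}\label{re:open}
We do not know whether connected structure groups suffice in (a) when $\pi_1(M)$ is not finitely generated. Nor do we determine the least order in (d) when the ranks of the $D^{(j)}$ jump. The least horizontal order is given by (c) in all cases.
\end{remark}

\section{Applications to foliated manifolds}\label{sec:foliated}
In this section, $TM=D\oplus V$, where $V$ is tangent to a foliation $\calF$ and $D$ is completely controllable with selector $\chi$. Following \cite{CGJK}, we use a connection $\nabla$ on $V$ such that
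\begin{equation}\label{eq:vertical}
\nabla_XZ=\pr_V[X,Z],\qquad X\in\Gamma(D),\ Z\in\Gamma(V).
\end{equation}

\subsection{Totally geodesic foliations}
Let $\mathbf g$ be a Riemannian metric with $D\perp V$. By \cite[Section~3.1]{CGJK}, $\calF$ is totally geodesic exactly when $\mathbf g|_V$ is $D$-parallel. This can now be tested by curvature for every completely controllable $D$.

\begin{theorem}\label{th:TGF}
A metric $\mathbf g$ with $D\perp V$ makes $\calF$ totally geodesic if and only if $\nabla^\chi(\mathbf g|_V)=0$.

Let $M$ be simply connected and $x\in M$. Such a metric exists if and only if some inner product on $V_x$ makes all the endomorphisms
\[\calP_\gamma^{-1}R^\nabla_\chi(v,u)\calP_\gamma,\qquad v\in D_y,\ u\in T_yM,\]
skew-symmetric. Here $\calP_\gamma$ is parallel transport along any $D$-horizontal curve $\gamma$ from $x$ to any point $y$. If $D$ and $V$ are analytic, these endomorphisms can be replaced by $\nabla_{X_1}\cdots\nabla_{X_k}\big(R_\chi^\nabla(X_0,Y)\big)|_x$, with $k\geq0$, $X_j\in\Gamma(D)$ and $Y\in\Gamma(TM)$.
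\end{theorem}
\begin{proof}
The first statement is Lemma~\ref{le:parallel} for the induced connections on symmetric two-tensors. If $M$ is simply connected, then $\Hol^{\nabla^\chi}(x)$ is connected, so it preserves an inner product exactly when its Lie algebra does. Now apply Theorems~\ref{th:AS} and~\ref{th:O}(c). In the analytic case, \eqref{eq:vertical} shows that $\calE$ is analytic.
\end{proof}

\subsection{Principal bundles}
Let $f\colon M\to B$ be a fiber bundle with connected fiber and $V=\ker f_*$. The Ehresmann connection $D$ is \emph{complete} if every smooth curve $[0,1]\to B$ has a horizontal lift on $[0,1]$ from every initial point. This is automatic for compact fibers. For fibers that are compact and simply connected, the next result is in \cite[Section~3.2]{CGJK}.

\begin{theorem}
Let $D$ be completely controllable and $x\in M$. Then $f$ has a principal bundle structure with $D$ as a principal connection if and only if $D$ is complete and $\Hol^{\nabla,D}(x)=\{\id\}$.
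\end{theorem}
\begin{proof}
A principal connection is complete, and the fundamental vector fields give a $D$-parallel frame of $V$. This proves necessity.

Conversely, let $Y^D$ be the horizontal lift of $Y\in\Gamma(TB)$. For $Z\in\Gamma(V)$, the bracket $[Y^D,Z]$ is vertical and so equals $\nabla_{Y^D}Z$. The $D$-parallel sections of $V$ are thus the vertical fields that commute with all $Y^D$, and they form a Lie algebra $\mathfrak k$. They are also the parallel sections of $\nabla^\chi$, which has trivial holonomy. Hence the evaluation $\mathfrak k\to V_y$ is bijective for every $y\in M$.

If $Y$ has compact support, then $Y^D$ is complete. By Lemma~\ref{le:orbit}, the group $\mathscr G$ generated by the flows of these fields is transitive on $M$. It preserves every $Z\in\mathfrak k$. All integral curves of $Z$ therefore exist on a common time interval, and $Z$ is complete. By the Lie--Palais theorem \cite{Pal}, $\mathfrak k$ integrates to a right action of a simply connected Lie group $\widetilde K$. Its stabilizers are discrete. Its orbits are open in the fibers, and so equal to them.

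This action commutes with the transitive group $\mathscr G$, so all points have the same stabilizer $\Lambda$. Being the kernel of the action, $\Lambda$ is normal. The group $\widetilde K/\Lambda$ acts freely and transitively on each fiber, and local sections of $f$ give equivariant trivializations. The action preserves every $Y^D$, and hence $D$.
\end{proof}

Completeness does not follow from trivial holonomy. For $D=\ker(dz-x\,dy)$ on $\R^2\times(-1,1)\to\R^2$, the field $\partial_z$ is $D$-parallel, but $D$ is not complete.

\section{Examples}\label{sec:examples}
\subsection{One-dimensional foliations}
Let $D=\ker\tau$ be completely controllable, and let $V$ be spanned by a vector field $Z$ with $\tau(Z)=1$. Put $\beta=\calL_Z\tau$. The connection $\nabla Z=\beta\otimes Z$ satisfies \eqref{eq:vertical}, and $\nabla^\chi Z=\beta_\chi\otimes Z$ with $\beta_\chi=\beta+\iota_\chi d\beta$. The metric on $V$ with $|Z|=e^u$ is $\nabla^\chi$-parallel exactly when $du=\beta_\chi$. By Theorem~\ref{th:TGF}, the foliation can be made totally geodesic and orthogonal to $D$ if and only if $\beta_\chi$ is exact.

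\begin{example}
The Martinet distribution on $\R^3$ is the kernel of $\tau=dz-\frac12x^2dy$. It is spanned by $X=\partial_x$ and $Y=\partial_y+\frac12x^2\partial_z$, and is singular along $x=0$. Since $[X,[X,Y]]=\partial_z$, a local selector is $\chi=\tau\otimes\ad_X^2Y$. With $a=\beta(X)$ and $b=\beta(Y)$, we find
\[c:=\beta_\chi(\partial_z)=X(Xb-Ya)-x\,\partial_za.\]
The required metric therefore exists if and only if
\[Xb-Ya=xc,\qquad Xc=\partial_za,\qquad Yc=\partial_zb.\]
Integrability conditions for horizontal one-forms on this distribution were found earlier in \cite{CCE}. By Theorem~\ref{th:sharp}(c), the second derivatives in $c$ cannot be avoided.
\end{example}

\subsection{Holonomy that no local curvature detects}
\begin{example}\label{ex:nonlocal}
Let $\phi\in C^\infty(\R)$ vanish on $[-1,1]$ and satisfy $\phi'>0$ elsewhere. On $\R^3$, let $D$ be the kernel of $\tau=dz-\phi(x)\,dy$, spanned by $X=\partial_x$ and $Y=\partial_y+\phi(x)\partial_z$. It is contact where $|x|>1$. Hence it is completely controllable on each of $U_-=\{x<1\}$ and $U_+=\{x>-1\}$. A selector on $\R^3$ is
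\[\chi=\frac{\tau}{\phi(x+3)-\phi(x)}\otimes\fl_{3X}Y.\]

Let $G$ be any connected Lie group, and let $u\colon\R\to G$ be a smooth curve with $u(0)=1$ whose image generates $G$. On $\R^3\times G$, consider the connections represented by
\[A_0=0,\qquad A_1=-\phi(x)\,u'(z)u(z)^{-1}dy.\]
The sections $1$ and $u(z)$, respectively, are parallel along $D$, so both connections have trivial horizontal holonomy. Let $A$ equal $A_0$ on $U_-$ and $A_1$ on $U_+$. Consider a horizontal loop that goes from the origin to $(0,0,z)$ in $U_+$ and returns in $U_-$. Its holonomy for $A$ is $u(z)$. Thus the horizontal holonomy group of $A$ is all of $G$.

Any curvature that takes values in the horizontal holonomy algebra vanishes for $A_0$ and $A_1$. If it depends locally on the connection, then it also vanishes for $A$. So Theorem~\ref{th:AS} has no version with a local curvature that covers all completely controllable subbundles.
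\end{example}

\subsection{A family of Carnot groups}
\begin{example}
Let $M$ be the group of unipotent upper triangular matrices of size $r+1$, with $r\geq2$. Let $D$ be the left-invariant subbundle given by the first superdiagonal. Then $D^j$ is given by the first $j$ superdiagonals and $D^{(j)}$ by the first $2^j$. By Theorem~\ref{th:sharp}, the least horizontal order for which all bundles have an extension operator is $r-1$, while the least order is $\lceil\log_2r\rceil$.
\end{example}

\end{document}
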